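# A characterization of translating solitons of entropy less than three

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a connected, properly embedded translating soliton in $\mathbb R^3$ with finite genus and entropy less than three is a vertical plane, a possibly tilted grim reaper cylinder, a $\Delta$-wing or the bowl soliton. For solitons contained in a slab, the same conclusion holds without any assumption on genus or embeddedness.

## 1. Introduction

A smooth surface $M$ without boundary, immersed in $\mathbb R^3$, is a *translating soliton*, or *translator*, if its mean curvature vector satisfies
$$\mathbf H=e_3^\perp .$$
Equivalently, $M+te_3$ moves by mean curvature. We write $X=(x,y,z)$ for points of $\mathbb R^3$. The simplest examples are the vertical planes and the *grim reaper cylinders*
$$z=-(1+a^2)\log\cos\big(x/\sqrt{1+a^2}\big)+ay,$$
which are called *tilted* if $a\neq0$. There are also the rotationally symmetric *bowl soliton* and the $\Delta$-*wings*, which are strictly convex graphs over strips of width greater than $\pi$ [HIMW]. We identify translators that differ by a translation or by a rotation about a vertical axis.

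Martín, Pérez-García, Savas-Halilaj and Smoczyk [MPSS] studied connected, properly embedded translators of locally uniformly bounded genus that are $C^1$-asymptotic to two half-planes outside a horizontal cylinder. They showed that only planes and untilted grim reaper cylinders occur. We replace their asymptotic condition by a bound on the entropy.

**Definition 1.1.** The *entropy* of $M$ is
$$\lambda(M)=\sup_{p\in\mathbb R^3,\ \tau>0}\ \frac1{4\pi\tau}\int_Me^{-|X-p|^2/4\tau}.$$
A *slab* is the region between two parallel planes.

Our main result is the following.

**Theorem.** *Let $M$ be a connected, properly immersed translator in $\mathbb R^3$ with $\lambda(M)<3$. Assume that at least one of the following holds:*

(a) *$M$ is contained in a slab;*

(b) *$M$ is embedded and has finite genus.*

*Then $M$ is a vertical plane, a possibly tilted grim reaper cylinder, a $\Delta$-wing or the bowl soliton.*

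In case (a) the entropy bound can be checked over an arbitrarily thin sector.

**Corollary.** *Let $M$ be a connected, properly immersed translator in a slab $\{|x|\le b\}$. Suppose that, over some sector $\{z\ge c_0+c_1|y|\}$ of the $(y,z)$-plane, $M$ consists of at most two graphs with bounded gradient. Then $M$ is a vertical plane, a possibly tilted grim reaper cylinder or a $\Delta$-wing.*

**Remark 1.2.** We compare these statements with earlier work.

(a) The closest result is due to Gama, Martín and Møller [GMM3, Theorem III], building on [GMM1, GMM2]. They classify the translators with $\lambda<3$ that satisfy *both* (a) and (b). Chini [Ch] had treated the simply connected ones. Our theorem shows that either condition suffices. Impera, Møller and Rimoldi [IMR] characterized the grim reaper cylinder without a genus bound, assuming finite entropy, width $\pi$ and a lower bound on the height.

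(b) The corollary contains the theorem of [MPSS]. It also contains, for surfaces, the extension by Gama and Martín [GM] to arbitrary genus and non-vertical cylinders; see Remark 5.1.

(c) The constant $3$ is sharp in both cases. The pitchforks of [HMW] are embedded, simply connected, contained in slabs, and have entropy $3$; see [GMM1].

(d) We do not know whether (a) and (b) can be dropped at the same time.

Here is an outline of the proof. In case (b) the difficulty is that a blow-down of $M$ may be a plane of multiplicity two. We show that $M$ then has two smooth sheets at large heights, that the blow-down is approached at a polynomial rate, and finally that $M$ lies in a slab. For convex solutions such a slab theorem goes back to Wang [Wa]; for ancient flows of curves, compare [CSSZ].

In case (a) we study limits of translates of $M$, as in [MPSS]. The entropy bound takes the place of the genus bound in the compactness argument. Using the vertical flux, a tool employed in [NT, LT, GMM3], we show that $M$ lies above a Lipschitz graph $z=F(y)$ and is close to two planes far above it. These planes could a priori be very near each other and joined by small necks. Once this is excluded, we slide $M$ vertically against itself, as Berestycki and Hamel [BH] do for reaction-diffusion fronts, and conclude that $M$ is a graph.

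Section 2 collects the tools. Section 3 reduces case (b) to case (a). Section 4 contains the compactness result in a slab and the construction of $F$. The theorem and the corollary are proved in Section 5.

## 2. Integral formulas and blow-downs

Let $\xi=(\xi_1,\xi_2,\xi_3)$ be a local unit normal of a properly immersed translator $M$, and let $A$ be its second fundamental form. We identify $\Pi=\{x=0\}$ with the $(y,z)$-plane and write $\operatorname{pr}$ for the orthogonal projection onto it.

### 2.1. The maximum principle and the vertical flux

On $M$ we have $\Delta z=H^2=\xi_3^2$ and $|\nabla x|^2=\xi_2^2+\xi_3^2$. The operator $\mathcal L=\Delta+\langle\nabla z,\nabla\,\cdot\,\rangle$ acts on ambient functions by $\mathcal Lf=\operatorname{tr}_MD^2f+\partial_zf$. In particular,
$$\mathcal Lx=\mathcal Ly=0,\qquad \mathcal Lz=1.$$
Translators are real analytic. By the *tangency principle*, two connected, properly embedded translators coincide if one touches the other from one side [MPSS, Theorem 2.1]. A graph $x=u(y,z)$ is a translator exactly when
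$$\Big(\delta_{ij}-\frac{u_iu_j}{1+|Du|^2}\Big)u_{ij}+u_z=0.\tag{2.1}$$

For $r\ge1$ let $P_r(p)=\{|x-x_p|\le r,\ |y-y_p|\le r,\ |z-z_p|\le r^2\}$.

**Lemma 2.1.** (a) *There is an absolute constant $C$ such that*
$$\int_{M\cap P_r(p)}H^2\le\frac C{r^2}\operatorname{area}(M\cap P_{2r}(p)),\qquad\int_{M\cap P_r(p)}|\nabla x|^2\le\frac C{r^2}\int_{M\cap P_{2r}(p)}x^2 .$$

(b) *Let $\phi=\phi(y)$ be smooth with compact support, and let $h<h'$ be regular values of $z$. Let $M'$ be a compact, relatively open subset of $M\cap\{h\le z\le h',\ y\in\operatorname{spt}\phi\}$. Put $\Phi(s)=\int_{M'\cap\{z=s\}}\phi^2|\nabla z|$. Then*
$$\frac12\int_{M'}\phi^2H^2\le\Phi(h')-\Phi(h)+2\int_{M'}\phi'^2|\nabla x|^2.\tag{2.2}$$

*Proof.* (a) Take a cutoff $\eta$ between the two boxes with $|D\eta|^2+|D^2\eta|+|\partial_z\eta|\le Cr^{-2}$. Integration by parts gives
$$\int\eta^2\mathcal Lf=\int f\big(\operatorname{tr}_MD^2\eta^2-\partial_z\eta^2+4\eta\,\xi_3\,\partial_\xi\eta-\eta^2H^2\big).$$
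Use $4\eta\xi_3\partial_\xi\eta\le\frac12\eta^2H^2+8|D\eta|^2$ and take $f=1$ and $f=x^2$.

(b) Integrate $\operatorname{div}(\phi^2\nabla z)=\phi^2H^2-2\phi\phi'\xi_2\xi_3\ge\frac12\phi^2H^2-2\phi'^2\xi_2^2$. ∎

### 2.2. The monotonicity formula

Suppose $\lambda(M)<\infty$. Then $M$ has area at most $Cr^2$ in balls of radius $r$, and hence at most $Cr^3$ in $P_r(p)$. Put
$$\rho_{p,\tau}=\frac1{4\pi\tau}e^{-|X-p-\tau e_3|^2/4\tau},\qquad\Theta(p,\tau)=\int_M\rho_{p,\tau},\qquad S=\frac{\langle X-p+\tau e_3,\xi\rangle}{2\tau}.$$
If $f$ and its first two derivatives grow at most polynomially, Huisken's formula [Hu], [E, Chapter 4] reads
$$\frac d{d\tau}\int_Mf\rho_{p,\tau}=\int_M(\mathcal Lf+fS^2)\rho_{p,\tau}.\tag{2.3}$$
Taking $f=\sqrt{x^2+\varepsilon}$ and letting $\varepsilon\to0$, we get
$$|x_p|\le\int_M|x|\,\rho_{p,\tau}\qquad(p\in M).\tag{2.4}$$
The area bound gives
$$\int_M|\rho_{p,\tau}-\rho_{q,\tau}|\le C|p-q|/\sqrt\tau .\tag{2.5}$$
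So for every $p$, the function $\Theta(p,\tau)$ increases from the density of $M$ at $p$ to $\lambda(M)$. In particular, entropy is additive over components. If the density at $p$ equals $\lambda(M)$, then $S\equiv0$ for all $\tau$, so $\xi_3\equiv0$ and $M$ is a cone with vertex $p$. Thus $\lambda(M)=1$ only for planes. These facts also hold for integral varifolds with $\mathbf H=e_3^\perp$.

### 2.3. Blow-downs

Let $M^r_t=r^{-1}(M+r^2te_3)$ for $t<0$. Every sequence $r_i\to\infty$ has a subsequence along which these flows converge, as measures for each $t$, to a self-similarly shrinking integral Brakke flow of Gaussian area $\lambda(M)$ [I]. We call the limit a *blow-down*. It is invariant under vertical translations, because $M^r_t+se_3=M^r_{t+s/r}$. We will use the following results.

**Theorem 2.2** (Ilmanen [I, Theorem 3 and the proof of Theorem 2]).

(a) *For a properly embedded surface $\Sigma\subset\mathbb R^3$ and concentric balls $B_r\subset B_{2r}$,*
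$$\int_{\Sigma\cap B_r}|A|^2\le C\Big(\int_{\Sigma\cap B_{2r}}H^2+\operatorname{genus}(\Sigma)+\lambda(\Sigma)\Big).$$

(b) *Let $\Sigma_i$ be properly embedded surfaces of uniformly bounded genus and entropy, with $\int_{\Sigma_i\cap B}|\mathbf H+X^\perp/2|^2\to0$ for every ball $B$. Then the support of any varifold limit is a smooth embedded self-shrinker.*

**Theorem 2.3** (White [W1, W2]).

(a) *If smooth proper mean curvature flows in an open subset of space-time converge as measures to a static plane of multiplicity one, then they converge smoothly.*

(b) *Suppose that integral varifolds converge with locally bounded first variation, and that their associated flat chains mod $2$ have no boundary. Then these chains converge to the chain associated with the limit.*

**Theorem 2.4.** (a) (Hershkovits [He]) *A properly embedded translator of finite entropy in $\mathbb R^3$ that has a round cylinder of multiplicity one as a blow-down is the bowl soliton.*

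(b) (Hoffman, Ilmanen, Martín and White [HIMW]) *A complete translator that is a graph over a domain of the $(x,y)$-plane is a possibly tilted grim reaper cylinder, a $\Delta$-wing or the bowl soliton.*

## 3. A two-sheet lemma and its consequences

In this section $M$ satisfies the hypotheses of case (b). By (2.3) and Theorem 2.2(b), a blow-down is a multiple of $\Gamma\times\mathbb R$, where $\Gamma$ is a properly embedded self-shrinking curve. Such a curve is a line through the origin or the circle of radius $\sqrt2$ [AL]. The round cylinder has Gaussian area $\sqrt{2\pi/e}>3/2$. Therefore $\lambda(M)\in\{1,\sqrt{2\pi/e},2\}$.

In the first two cases $M$ is a plane or the bowl soliton. *For the rest of this section we assume that $\lambda(M)=2$, so that every blow-down is a vertical plane of multiplicity two.*

**Lemma 3.1.** *There is a compact subsurface $M_0\subset M$ such that every simple closed curve $\gamma\subset M\setminus M_0$ satisfies $\gamma\subset\partial\Sigma\subset\gamma\cup\partial M_0$ for some compact connected domain $\Sigma\subset M$.*

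*Proof.* Let $E$ be an unbounded component of the complement of a compact subsurface. Choose a smooth $f:M\to[0,1]$ that vanishes off $E$ and equals $1$ on $E$ outside a compact set. For $p\in M$, (2.3) gives
$$\int_Mf\rho_{p,\tau}\ge f(p)-\int_M|\mathcal Lf|\int_0^\infty\rho_{p,s}\,ds.$$
Since $|X-p-se_3|\ge\big||X-p|-s\big|$, the inner integral is at most $C|X-p|^{-1/2}$. Let $p$ diverge in $E$. By (2.5), $\liminf_{\tau\to\infty}\int_E\rho_{0,\tau}\ge1$. Hence $M$ has at most two ends.

As the genus is finite, the complement of a suitable $M_0$ consists of annuli. A simple closed curve in one of them bounds a disc, or bounds an annulus together with a component of $\partial M_0$. ∎

We measure the distance of $M$ from $\Pi$ by
$$\mu(\tau)=\int_M\frac{x^2}{\tau+x^2}\,\rho_{0,\tau}.$$

**Lemma 3.2.** *If $p\in M$, $x_p^2+y_p^2\le\tau$ and $0\le z_p\le\tau/2$, then $|x_p|\le C\sqrt{\tau\mu(\tau)}$.*

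*Proof.* With $Y=(X-\tau e_3)/\sqrt\tau$ we have $\rho_{p,\tau-z_p}\le2e^{|Y|/2}\rho_{0,\tau}$. By (2.4) and the Cauchy–Schwarz inequality,
$$x_p^2\le4\mu(\tau)\int_M(\tau+x^2)e^{|Y|}\rho_{0,\tau}\le C\tau\mu(\tau).\qquad∎$$

**Lemma 3.3** (Two-sheet lemma). *Suppose that $M^{r_i}_t$ converges to $2\Pi$. Let $W_i\ge r_i$ satisfy, for every $L$,*
$$\frac{W_i}{r_i^2}\,\sup\big\{|x|:X\in M,\ x^2+y^2\le LW_i^2,\ 0\le z\le LW_i^2\big\}\to0.\tag{3.1}$$
*Then, whenever $|y_i|\le W_i$, the flows $M^{r_i}_t-(y_i/r_i)e_2$ converge to $\Pi$ smoothly, with two sheets, on compact subsets of $\mathbb R^3\times(-\infty,0)$. Condition (3.1) always holds for $W_i=r_i$.*

*Proof.* The last assertion follows from Lemma 3.2. Since (3.1) persists when $W_i$ is multiplied by a constant, it suffices to prove convergence in $\{|y|<1\}$ for $-L\le t\le-1/L$, with $L\ge1$ fixed. We drop the index $i$, and constants may depend on $L$. Put
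$$M'=M\cap\{|x|\le10W,\ |y|\le10W,\ r^2/(8L)\le z\le8Lr^2\}.$$
By (3.1), $|x|\le\varepsilon r$ on $M'$ and on the slightly larger sets used below, where $\varepsilon W/r\to0$.

A *window* is a set $M'\cap\{|y-y_0|\le r\}$. Lemma 2.1(a) gives, in every window,
$$\int H^2\le Cr,\qquad\int|\nabla x|^2\le C\varepsilon^2r^3.$$
Covering a window by $O(r)$ balls of radius $r$, with bounded overlap, we obtain $\int|A|^2\le Cr$ from Theorem 2.2(a). Summing over $O(W/r)$ windows yields
$$\int_{M'}\big(|A||\nabla x|+r^{-1}|\nabla x|^2\big)=o(r^2).$$
By the coarea formula there are regular values $h_1\in[r^2/(4L),r^2/(2L)]$ and $h_2\in[2Lr^2,4Lr^2]$ with
$$\int_{M'\cap\{z=h_j\}}\frac{|A||\nabla x|+r^{-1}|\nabla x|^2}{|\nabla z|}=o(1).\tag{3.2}$$

**Claim 1.** *For $j=1,2$, the set $M'\cap\{z=h_j,\ |y|\le9W\}$ consists of two arcs. They are graphs over $|y|\le9W$, and $|\nabla x|=o(1)$ along them.*

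*Proof of the claim.* Let $T$ be the unit tangent of the level curve and $\kappa$ its curvature. Then $|T_1|\le|\nabla x|$ and $|\kappa|\le|A|/|\nabla z|$. By (3.2), both $T_1^2$ and $|\nabla x|^2$ have total variation $o(1)$ along the level curve in $M'$. On a closed plane curve $T_1^2$ takes the values $0$ and $1$, so there is no closed component.

A component meeting $\{|y|\le9W\}$ therefore reaches $\{|y|=10W\}$ at both ends and has length at least $r$. By (3.2), $|\nabla x|=o(1)$ on it, so it is a graph over $|y|\le10W$. Let $n_j$ be the number of these graphs.

Take $\phi(y)=\phi_1((y-y_0)/r)$, where $\phi_1\not\equiv0$ is fixed and supported in $(-1,1)$, and $|y_0|\le8W$. Then $\Phi(h_j)=n_j(1+o(1))\int\phi^2dy$. The last term of (2.2) is $o(r)$, so $\Phi$ is nondecreasing up to $o(r)$. For a fixed bump function $\chi$ and fixed $a\in(1/(8L),8L)$, the coarea formula gives
$$\int_{M'}\phi^2\,\chi\Big(\frac{z-ar^2}r\Big)=\int\chi\Big(\frac{h-ar^2}r\Big)\Phi(h)\,dh+O(r).\tag{3.3}$$
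Take $y_0=0$ and apply this with $a=1/(6L)$ and $a=6L$. The convergence to $2\Pi$ and the almost monotonicity of $\Phi$ give $\Phi(h_j)=2\int\phi^2dy+o(r)$. Thus $n_1=n_2=2$, and the claim is proved.

Returning to (2.2), we now have, uniformly for $|y_0|\le8W$ and regular $h\in[h_1,h_2]$,
$$\Phi(h)=2\int\phi^2dy+o(r),\qquad\int_{M'\cap\{h_1\le z\le h_2\}}\phi^2H^2=o(r).\tag{3.4}$$
Since $M$ separates $\mathbb R^3$, the function $\xi_1$ has opposite signs on the two arcs at each height. Call the upper arcs $\alpha^\pm$ and the lower arcs $\beta^\pm$, according to this sign.

**Claim 2.** *For $|y_0|\le5W$, each upper arc is joined to a lower arc by an integral curve of $-\nabla z$ contained in $M'\cap\{|y-y_0|\le r/5\}$.*

*Proof of the claim.* Start at the points of the upper arc with $|y-y_0|\le r/10$. Stop each curve when it reaches height $h_1$ or when $\int H^2dt$ reaches $\eta=1/(500L)$. Along a curve, $z'=-1+H^2$ and the horizontal speed is at most $|H|$. Hence it stops before time $5Lr^2$, having moved horizontally by at most $(5Lr^2\eta)^{1/2}=r/10$.

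The curves are disjoint. As $\operatorname{div}\nabla z=H^2$, the area element that they sweep out is $(1-o(1))\exp(-\int_0^tH^2)\,ds\,dt$, where $s$ is arc length on the upper arc. If none of them reached height $h_1$, the integral of $H^2$ over the swept region would be at least $(1-e^{-\eta})r/10$. This contradicts (3.4) and proves the claim.

**Claim 3.** *Take two of these curves, starting on the same upper arc, for distinct values $y_0\in\{\pm3W,\pm4W,\pm5W\}$. Suppose that they end on the same lower arc. Then the two arcs have the same sign. Moreover, the loop $\gamma$ formed by the two curves and the subarcs between them bounds a compact domain in $M'\cap\{h_1\le z\le h_2\}$ that meets the planes $\{z=h_j\}$ only along $\gamma$.*

*Proof of the claim.* Let $\Sigma$ be given by Lemma 3.1. By the maximum principle for $x$, $y$ and $z$,
$$\Sigma\subset\{|x|\le6W,\ |y|\le6W,\ z\le h_2\}.$$
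Remove $\gamma$ from the four arcs. Each remaining piece misses $\partial\Sigma$ and reaches $\{|y|=9W\}$, so it misses $\Sigma$. Thus the interior of $\Sigma$, which is connected, misses both planes $\{z=h_j\}$. It accumulates on the two integral curves, so it lies between these planes, and $\partial\Sigma=\gamma$.

The oriented boundary of $\Sigma$ traverses the upper and lower subarcs in opposite $y$-directions. The inward conormal is close to $-e_3$ on the first and to $e_3$ on the second. Hence $\xi_1$ has the same sign on both. This proves the claim.

Among the three curves starting on $\alpha^+$ near $y=3W,4W,5W$, two end on the same lower arc. By Claim 3 this arc is $\beta^+$. The same holds near $y=-3W,-4W,-5W$. Applying Claim 3 to one such curve on each side gives a domain $\Sigma^+$. In the same way $\alpha^-$ and $\beta^-$ give a domain $\Sigma^-$.

The boundaries of $\Sigma^+$ and $\Sigma^-$ are disjoint, and $\Sigma^\pm$ misses $\alpha^\mp$. Hence the two domains are disjoint. The projection of $\partial\Sigma^\pm$ winds once around the rectangle $\{|y|<2W,\ h_1<z<h_2\}$, so each $\operatorname{pr}(\Sigma^\pm)$ covers it.

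By (3.3) and (3.4), the rescaled flows centered at $y_i$ converge as measures to $2\Pi$. Each of $\Sigma^\pm$ contributes at least $\Pi$, and hence exactly $\Pi$. By Theorem 2.3(a) both converge smoothly. The rest of $M'$ over the rectangle gives proper flows whose measures tend to zero. By Brakke's clearing out lemma [E, Chapter 4], they eventually miss every compact set. ∎

Next we estimate the separation of the sheets. The use of this quantity to study higher multiplicity is familiar from [BK].

**Lemma 3.4.** *For $\tau\ge1$ we have $2-\Theta(0,\tau)\le C\tau^{-1/12}$.*

*Proof.* Apply Lemma 3.3 along subsequences, after rotating about the $z$-axis. For all large $\tau$, the set $M\cap B_{\sqrt\tau}(\tau e_3)$ then consists of two almost flat sheets with $|A|=o(\tau^{-1/2})$. Let $p_\tau$ be a point of $M\cap\{z=\tau\}$ closest to the $z$-axis, and let $w(\tau)$ be its distance from the other sheet. We claim that there is an absolute constant $C_0\ge1$ with
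$$\limsup_{\tau\to\infty}\,w(K\tau)/w(\tau)\le C_0\qquad\text{for every }K\ge2.\tag{3.5}$$

Take $\tau_i=r_i^2\to\infty$ with $M^{r_i}_t\to2\Pi$. The difference of the two graph functions of $M^{r_i}_t$ is positive. It solves a linear parabolic equation whose coefficients converge smoothly to those of the heat equation. Divide it by $w(\tau_i)/r_i$. At time $-1$ and at points tending to the origin, the quotient tends to $1$.

By Harnack's inequality, a subsequence converges on $\mathbb R^2\times(-\infty,-1)$ to a solution $v\ge0$ of the heat equation with $v(0,-2)\le C_0$. The Li–Yau inequality [LY] gives $v_t\ge0$ for nonnegative ancient solutions. So $v(0,-K)\le C_0$, which proves (3.5).

Take $K=(2C_0)^8$. Then $w(\tau)\le C\tau^{1/8}$ along a geometric sequence of values $\tau$. Fix such a value. Write each sheet as a graph over a disc of radius $\sqrt\tau/4$ in its tangent plane at the point closest to $p_\tau$. If $\zeta$ is the coordinate in this disc, then
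$$|X-p_\tau|^2\le|\zeta|^2+\big(w(\tau)+C\tau^{-1/2}|\zeta|^2\big)^2.$$
Put $s=\sqrt\tau$ and $q=p_\tau-se_3$. Using $e^{-a}\ge1-a$, we obtain
$$\Theta(q,s)\ge2-C\big(w(\tau)^2/s+s/\tau\big)\ge2-C\tau^{-1/4}.$$
As $|q|\le2\tau$, monotonicity and (2.5) give $\Theta(0,\tau^3)\ge2-C\tau^{-1/4}$. The numbers $\tau^3$ again form a geometric sequence, so the lemma follows by monotonicity. ∎

**Lemma 3.5.** *The translator $M$ is contained in a slab.*

*Proof.* Rotate so that one blow-down is $2\Pi$. Then $\liminf_{\tau\to\infty}\mu(\tau)=0$. The surface $(M-\tau e_3)/\sqrt\tau$ has normal velocity $-S/\sqrt\tau$, where $S$ is taken with $p=0$. With $\psi(s)=s^2/(1+s^2)$, the first variation formula gives
$$\mu'(\tau)=\int_M\Big(\psi(x/\sqrt\tau)\,S^2-\tau^{-1/2}\psi'(x/\sqrt\tau)\,\xi_1S\Big)\rho_{0,\tau}.$$
Thus $|\mu'|\le\Theta'+C(\Theta'/\tau)^{1/2}$, where $\Theta'=\partial_\tau\Theta(0,\tau)$. By Lemma 3.4, $\int_\tau^{2\tau}|\mu'|\le C\tau^{-1/24}$. Summing over dyadic intervals gives $\mu(\tau)\le C\tau^{-1/24}$. So every blow-down is $2\Pi$, and Lemma 3.2 gives, for $R\geq1$,
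$$|x|\le CR^{23/24}\quad\text{on }M\cap\{x^2+y^2\le R^2,\ 0\le z\le R^2\}.$$

Since $1.02\cdot\frac{47}{24}<2$, condition (3.1) holds for $W_i=r_i^{1.02}$ and any $r_i\to\infty$. Consequently, if $z_1$ is large, the part of $M\cap\{|x|\le z^{0.51}\}$ over
$$U=\{z\ge z_1,\ |y|\le z^{0.51}\}$$
consists of two graphs. Each graph function $u$ satisfies $|D^2u|\le z^{-1/2}$, and $|Du|\to0$ at infinity.

Differentiating (2.1), we see that $u_y$ and $u_z$ solve an equation
$$\mathcal Pv:=a^{ij}v_{ij}+b^iv_i+v_z=0,$$
with $(a^{ij})$ close to the identity and $|b^i|\le Cz^{-1/2}$. Let $\varphi=\sqrt{1+y^2/z}-z^{0.01}$. On $U$ we have $|D\varphi|^2+|D^2\varphi|\le C/z$ and $\varphi_z\le-z^{-0.99}/100$. After increasing $z_1$, it follows that $\mathcal Pe^\varphi<0$.

The function $e^\varphi$ has a positive lower bound on $\partial U$, so the maximum principle gives $|Du|\le Ce^\varphi$. On $U'=U\cap\{|y|\le z^{0.51}/2\}$ this implies $|Du|\le C\exp(-z^{0.01}/2)$. Hence both graph functions are bounded on $U'$ by a constant $b$.

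Now fix $p\in M$. For large $\tau$, the part of $M$ in the ball of radius $\tau^{0.505}$ about $p+\tau e_3$ lies on the two graphs over $U'$. The contribution of the rest of $M$ to (2.4) tends to zero. Therefore $|x_p|\le2b$. ∎

## 4. A compactness result in a slab and its consequences

From now on $M$ satisfies the hypotheses of case (a) and is not a plane. Its genus may be infinite.

The slab is vertical. Otherwise $z-(x^2+y^2)/8$ would attain a maximum on $M$, although $\mathcal L$ of this function is at least $1/2$. We may therefore assume that $x$ is bounded on $M$.

**Lemma 4.1.** *The translator $M$ is embedded and $\lambda(M)=2$. The two half-spaces outside the slab lie in the same component of $\mathbb R^3\setminus M$.*

*Proof.* A blow-down is supported in $\Pi$, so by the constancy theorem it is an integer multiple of $\Pi$. Since $1<\lambda(M)<3$, we get $\lambda(M)=2$. A self-intersection would have density $2$. This forces $\xi_3\equiv0$, and then $M$ is a plane.

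By (2.3) we can choose $r_i\to\infty$ such that $M^{r_i}_{-1}\to2\Pi$ with locally bounded first variation. By Theorem 2.3(b), these surfaces converge to zero mod $2$. If $M$ separated the two half-spaces, they would instead converge mod $2$ to $\Pi$. ∎

We call the sum of two planes parallel to $\Pi$, possibly equal, a *pair of planes*.

**Lemma 4.2.** *Let $q_i\in\Pi$. A subsequence of $M-q_i$ converges, as varifolds and locally in the Hausdorff sense, to the empty set, to a pair of planes, or to a smooth, connected, properly embedded, non-planar translator. Unless the limit is a double plane, the convergence is smooth with multiplicity one.*

*Proof.* By Allard's compactness theorem [A1], a subsequence converges to an integral varifold $V$ in the slab, with $\mathbf H=e_3^\perp$ and entropy at most $2$. The supports converge because $|H|\le1$. If $V$ has a point of density $2$, it is a cone in a slab, and hence a double plane.

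Otherwise all densities are less than $2$. By Theorem 2.3(b), $V$ and its tangent cones have no boundary mod $2$. The link of a tangent cone is a geodesic network [AA]. The number of arcs at a vertex, counted with multiplicity, is even and less than $4$. So the link is a single great circle of multiplicity one. Allard's regularity theorem now shows that $V$ is smooth and embedded, and that the convergence is smooth with multiplicity one.

If $V$ is disconnected, additivity of the entropy makes it a pair of planes. It is not a single plane, because by Lemma 4.1 a generic line parallel to $e_1$ meets $M$ an even number of times. ∎

By analyticity, a limit on which $\nabla x$ vanishes on a nonempty open set is a pair of planes. So is a nonempty limit with $H\equiv0$.

Let $Q_s(q)\subset\Pi$ be the open coordinate square with center $q$ and side $2s$. Fix $\varphi_0\ge0$ in $C_c^\infty(Q_1(0))$ with integral $1$, and put
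$$\theta(q)=\int_M\varphi_0(\operatorname{pr}X-q),\qquad e(q)=\int_{M\cap\operatorname{pr}^{-1}Q_4(q)}|\nabla x|^2 .$$
Call a subset of $\Pi$ *vacant* if no point of $M$ projects into it. The next lemma is a quantitative constancy theorem in the spirit of Allard [A2].

**Lemma 4.3.** *There are $\varepsilon_0,C>0$ with the following property. If $e(q)\le\varepsilon_0$, there is $k(q)\in\{0,2\}$ such that $|\theta(q)-k(q)|<1/2$ and*
$$\Big|\int_M\varphi\circ\operatorname{pr}-k(q)\int_\Pi\varphi\Big|\le C\|\varphi\|_{C^1}\,e(q)\qquad\text{for all }\varphi\in C_c^1(Q_4(q)).\tag{4.1}$$
*If $k(q)=0$, then $Q_2(q)$ is vacant.*

*Proof.* Take $q=0$ and write $e=e(0)$. Let $N(y,z)$ be the number of points of $M$ over $(y,z)$. The Jacobian of the projection is $|\xi_1|$, and $0\le1-|\xi_1|\le|\nabla x|^2$. So $\int_M\varphi\circ\operatorname{pr}$ and $\int N\varphi$ differ by at most $e\sup|\varphi|$.

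Put $\xi'=(\xi_2,\xi_3)$, so that $|\xi'|=|\nabla x|$. For a vector field $Y\in C_c^1(Q_4;\mathbb R^2)$, the first variation formula reads
$$\int_M\big(\operatorname{div}_\Pi Y-\langle D_{\xi'}Y,\xi'\rangle+\xi_3\langle Y,\xi'\rangle\big)=0.$$
Hence there are measures $T_{ij}$ and $G_i$ on $Q_4$, of total mass at most $Ce$, such that
$$\int N\operatorname{div}Y=\int\partial_iY_j\,dT_{ij}+\int Y_i\,dG_i.\tag{4.2}$$
By integrating in each variable in turn, we can write $\varphi-(\int\varphi)\varphi_0=\operatorname{div}Y$ with $Y\in C_c^1(Q_4;\mathbb R^2)$ and $\|Y\|_{C^1}\le C\|\varphi\|_{C^1}$. Thus (4.1) holds with $c=\int N\varphi_0$ in place of $k(q)$.

We show that $c$ is within $Ce$ of an integer. Let $P$ be the Newtonian potential of $\partial_i\partial_jT_{ij}-\partial_iG_i$. By (4.2), $N-c-P$ is harmonic in $Q_4$. Both $N-c$ and $P$, tested against $\varphi\in C_c^\infty(Q_4)$, are bounded by $Ce\|\varphi\|_{C^1}$. The mean value property then gives $|N-c-P|\le Ce$ on $Q_2$.

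In particular, $P$ is an integrable function on $Q_2$. The weak $(1,1)$ Calderón–Zygmund inequality, applied to its mollifications, gives $|\{|P|>s\}\cap Q_2|\le Ce/s$. So $|N-c|\le Ce$ on a set of positive measure. This proves (4.1) for some integer $k(q)$.

Finally, suppose $e(q_i)\to0$. A limit of $M-q_i$ is either a pair of planes or has no point over $Q_4(0)$. In the first case $\theta(q_i)\to2$. In the second, $Q_2(q_i)$ is eventually vacant. The remaining assertions follow for small $\varepsilon_0$. ∎

For a horizontal segment $I=I(y_0,h,R)=\{|y-y_0|\le R,\ z=h\}$ in $\Pi$, let $e(I)$ be the integral of $|\nabla x|^2$ over the part of $M$ that projects into $\bigcup_{q\in I}Q_4(q)$.

By Lemma 2.1(a), $\int_{M\cap P_R(p)}|\nabla x|^2\le CR$. Hence there are $C_1$ and $R_0\ge100$ such that, for all $y_0$ and $R\ge R_0$, every interval of length $R^2/128$ contains a height $h$ with
$$e(I(y_0,h,R))\le C_1/R\le\varepsilon_0.$$
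We call such a segment *good*. Since $\theta$ is continuous, $k$ is constant on a good segment. If this constant is $0$, the segment is vacant.

**Lemma 4.4.** *There are $m>0$ and an $m$-Lipschitz function $F:\mathbb R\to\mathbb R$ such that the function $d=z-F(y)$ has the following properties:*

(a) *$d\ge0$ on $M$;*

(b) *if $d(q_i)\to\infty$, then every limit of $M-q_i$ is a pair of planes.*

*Proof.* For $p\in M$, the function $z-(y-y_p)^2/4$ is strictly $\mathcal L$-subharmonic. It attains a maximum on $M\cap\{z\le h\}$, necessarily at height $h$. Therefore
$$\text{for each }h\ge z_p,\ M\text{ has a point with }z=h\text{ and }|y-y_p|\le2\sqrt{h-z_p}.\tag{4.3}$$
Put $m=R_0/8$.

**Claim 1.** *If $I(y_0,h,R_0)$ is vacant, then so is $\{z\le h-m|y-y_0|\}$.*

*Proof of the claim.* Write $R=R_0$. By (4.3), the rectangle $\{|y-y_0|\le R/2,\ h-R^2/16\le z\le h\}$ is vacant. Choose a good segment $I(y_0,h',2R)$ with $h'\in[h-R^2/20,\,h-R^2/60]$. Since $\theta$ vanishes at its center, it is vacant. It contains $I(y_0,h',R)$ and $I(y_0\pm R,h',R)$.

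Repeating this argument, we find that for every $j\in\mathbb Z$ the half-strip
$$\{|y-y_0-jR|\le R/2,\ z\le h-|j|R^2/16\}$$
is vacant. On it $|j|\le2|y-y_0|/R$, and the claim follows.

Let $\mathcal E(q)$ be the integral of $H^2$ over $M\cap\operatorname{pr}^{-1}Q_1(q)$.

**Claim 2.** *For every $\varepsilon>0$ there is $d_\varepsilon$ such that, if $\mathcal E(y_0,z_0)\ge\varepsilon$, then $\{z\le z_0-d_\varepsilon-m|y-y_0|\}$ is vacant.*

*Proof of the claim.* For $R\ge R_0$ choose good segments $I(y_0,h_j,R)$, $j=1,2$, with $z_0-h_1$ and $h_2-z_0$ in $[R^2,2R^2]$. Let $k_j$ be the values of $k$ on them. Let $\phi$ be a cutoff supported in $|y-y_0|\le R$, equal to $1$ on $|y-y_0|\le R/2$, with $|\phi'|\le4/R$. Let $\chi\ge0$ be a bump function on $(-1,1)$ with integral $1$.

Apply (4.1) with a partition of unity in $y$ at unit scale. Since $1-|\nabla z|^2\le|\nabla x|^2$, we get
$$\int\chi(s-h_j)\Phi(s)\,ds=\int_M\phi^2\chi(z-h_j)|\nabla z|^2=k_j\int\phi^2dy+O(1/R).$$
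Averaging (2.2) over both heights therefore gives
$$\tfrac12\mathcal E(y_0,z_0)\le(k_2-k_1)\int\phi^2dy+C/R.$$
If $R>2C/\varepsilon$, then $k_1<k_2$, so $k_1=0$. The claim follows from Claim 1, with $d_\varepsilon=2R^2$.

Now define
$$F(y)=\inf_{p\in M}\big(z_p+m|y-y_p|\big).$$
As $M$ is not a plane, $\mathcal E$ is positive somewhere. So $F$ is finite by Claim 2. It is $m$-Lipschitz, and (a) holds.

Claim 2 also shows that $\mathcal E(q)\ge\varepsilon$ implies $d(q)\le d_\varepsilon$. Hence every limit in (b) has $H\equiv0$, and is empty or a pair of planes. The function $\theta$ is continuous and the sets $\{d>\text{const}\}$ are connected, so the same alternative holds for all these limits. By (4.3), $d$ is unbounded on $M$. So the limits are not empty. ∎

## 5. Proof of the theorem

By Section 3 it is enough to treat case (a). We keep the assumptions and notation of Section 4.

**STEP 1:** *We center $M$.* By (2.3),
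$$\Big|\frac d{d\tau}\int_Mx\rho_{p,\tau}\Big|\le\sup_M|x|\cdot\partial_\tau\Theta(p,\tau).$$
So $\int_Mx\rho_{p,\tau}$ has a limit as $\tau\to\infty$, which by (2.5) does not depend on $p$. Translate $M$ along $e_1$ so that this limit is zero, and put $b=\sup_M|x|>0$. Then
$$\Big|\int_Mx\rho_{p,\tau}\Big|\le b\,(2-\Theta(p,\tau)).$$
If $M-q_i$ converges to the pair $\{x=a_1\}$, $\{x=a_2\}$, it follows that
$$\Big|\sum_ja_je^{-a_j^2/4\tau}\Big|\le b\Big(2-\sum_je^{-a_j^2/4\tau}\Big).$$
Letting $\tau\to\infty$ gives $a_1+a_2=0$. Thus each limit in Lemma 4.4(b) has the form $\{x=\pm a\}$ with $0\le a\le b$.

Define an upper semicontinuous function on $\Pi$ by
$$u(q)=\max\big(\{0\}\cup\{x:(x,q)\in M\}\big).$$
Along a sequence with limit $\{x=\pm a\}$, the functions $u(q_i+\cdot)$ converge to $a$ locally uniformly. If $a>0$, their graphs lie in $M-q_i$ and they converge smoothly. In Steps 2–5 we prove that $a=b$ always.

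**STEP 2:** *We construct upward paths along which $x$ is controlled.* For a point $p$, put
$$g_p=z-z_p-2m\Big(\sqrt{16m^2+(y-y_p)^2}-4m\Big),\qquad\kappa=\frac1{4+16m^2}.$$
Then $\mathcal Lg_p\ge1/2$ and $|\nabla g_p|^2\le1+4m^2$, so $\mathcal Le^{-\kappa g_p}<0$. Moreover,
$$g_p\ge-s\quad\Longrightarrow\quad d\ge d(p)+m|y-y_p|-s-8m^2.\tag{5.1}$$

**Claim 1.** *For each $\varepsilon>0$ there is $s>0$ with the following property. Given $p\in M$, $h>z_p$ and $\sigma\in\{\pm1\}$, there is a path in $M\cap\{z\le h\}$ from $p$ to $\{z=h\}$ along which*
$$\sigma x\ge\sigma x_p-\varepsilon,\qquad g_p\ge-s,\qquad|y-y_p|\le s\sqrt{h-z_p}.$$

*Proof of the claim.* The function
$$\Psi=e^{-\kappa g_p}+\frac{(y-y_p)^2+2(h-z)}{h-z_p}$$
satisfies $\mathcal L\Psi<0$ and $\Psi(p)=3$. Consider the component containing $p$ of
$$M\cap\{z<h\}\cap\{\sigma x-\tfrac\varepsilon4\Psi>\sigma x_p-\varepsilon\}.$$
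On it $0<\Psi<4+8b/\varepsilon$. This gives the three inequalities and shows that the component is bounded. The maximum of $\sigma x-\frac\varepsilon4\Psi$ on its closure exceeds $\sigma x_p-\varepsilon$ and is not attained in the interior. So it is attained on $\{z=h\}$, which proves the claim.

**STEP 3:** *We find long horizontal segments on which $u$ is close to $b$.*

**Claim 2.** *There are $h_j\to\infty$ and $\ell_j$ with $\ell_j/\sqrt{h_j}\to\infty$ such that $d\to\infty$ and $u\to b$ uniformly on $I_j=I(0,h_j,\ell_j)$.*

*Proof of the claim.* Formula (2.3) with $f=x^2$ gives
$$\int_M|\nabla x|^2\int_0^\infty\rho_{0,\tau}\,d\tau\le b^2.$$
Fix $K$. On $M\cap\{|y|\le2KR,\ R^2/2\le z\le3R^2\}$ the inner integral is at least $c(K)/R$, as one sees by integrating over $|\tau-z|\le R$. So the integral of $|\nabla x|^2$ over this set is $o(R)$ as $R\to\infty$. Hence some $h\in[R^2,2R^2]$ satisfies $e(I(0,h,KR))=o(1/R)$. A diagonal choice gives segments $I_j$ with
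$$\ell_j/\sqrt{h_j}\to\infty,\qquad\ell_j/h_j\to0,\qquad\ell_j\,e(I_j)\to0.$$
In particular, $d\to\infty$ on $I_j$.

Let $j$ be large and let $q\in I_j$ satisfy $u(q)\ge b/2$. By Step 1, $u$ solves (2.1) on $Q_4(q)$ with uniformly bounded derivatives. Elliptic estimates for the differentiated equation give $|Du(q)|^2\le Ce(q)$. So on any subsegment where $u\ge b/2$, the oscillation of $u$ is at most $C(\ell_je(I_j))^{1/2}$, which tends to zero.

On the other hand, apply Claim 1 at a point $p$ with $|x_p|$ close to $b$. For large $j$ the path ends over $I_j$. By the symmetry found in Step 1, $\sup_{I_j}u\to b$. Together with the oscillation bound, this proves the claim.

**STEP 4:** *We show that the two sheets stay apart.*

**Claim 3.** *There are $\delta>0$ and $d_0$ such that $M\cap\{d\le d_0,\ |x|\ge5\delta\}$ contains points with $y$ arbitrarily large and points with $-y$ arbitrarily large.*

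*Proof of the claim.* By Lemma 4.4, $\theta$ passes from $0$ to values near $2$ along every vertical line of $\Pi$. So each such line contains a point with $\theta=1$, and $d$ is bounded above on the set of these points.

Suppose that $\theta(q_i)=1$ and that the supremum of $|x|$ on $M\cap\operatorname{pr}^{-1}Q_1(q_i)$ tends to zero. Then a limit of $M-q_i$ contains an open piece of $\Pi$, so it is a pair of planes. This gives $\theta(q_i)\to2$, a contradiction. The claim follows.

By Step 1 there is $d_1>d_0$ such that, whenever $d(q)\ge d_1$:

1. if $u(q)\ge\delta/2$, then $u$ is smooth near $q$ and its graph lies in $M$;
2. $|u(q+te_3)-u(q)|<\delta(1-e^{-\kappa})$ for $0\le t\le1$;
3. if a point of $M$ over $q$ has $|x|\ge4\delta$, then $u(q)\ge3\delta$.

In particular, $\max(u,\delta/2)$ is continuous on $\{d\ge d_1\}$.

**Claim 4.** *We have $u>\delta$ on $\{d\ge d_1+8m^2\}$.*

*Proof of the claim.* Suppose that $u(q_0)\le\delta$ at a point $q_0=(y_0,z_0)$ of this set, and write $g=g_{q_0}$. By (5.1), $\{g\ge0\}\subset\{d\ge d_1\}$. Let $\mathcal K$ be the component containing $q_0$ of the compact set
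$$\{g\ge0,\ z\le h_j,\ u\le2\delta\}\subset\Pi.$$

We first show that, for large $j$, $\mathcal K$ does not reach height $h_j$. Take points $p_\pm$ from Claim 3 with $\pm(y_{p_\pm}-y_0)$ large. Claim 1, with $\varepsilon=\delta$, gives paths from $p_\pm$ to height $h_j$ along which $|x|\ge4\delta$. Let $\gamma_\pm$ be their projections. By (5.1), we can fix $p_\pm$, independently of $j$, so that $\gamma_\pm$ miss the downward vertical ray $\mathcal R$ from $q_0$. For large $j$, both paths end on $I_j$, and $u>2\delta$ on $I_j$.

Let $\Gamma$ be the proper curve formed by $\gamma_+$, $\gamma_-$, the part of $I_j$ between their upper endpoints, and the downward vertical rays from $\operatorname{pr}p_\pm$. It misses $\mathcal R$. It also misses $\mathcal K$: the paths do so by property 3, the segment because $u>2\delta$ on it, and the rays because $d\le d_0$ on them.

If $\mathcal K$ reached height $h_j$, then $\mathcal R$ could be joined to $\{z>h_j\}$ in the complement of $\Gamma$. Continue such a path far to the right, then far down, and then horizontally back to $\mathcal R$. The resulting loop crosses the proper curve $\Gamma$ exactly once, and transversally. This is impossible, so $\mathcal K\subset\{z<h_j\}$.

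Now choose $q_1$ maximizing $g$ on $\mathcal K\cap\{u\le\delta\}$. Put $g_1=g(q_1)$ and $\mathcal K'=\mathcal K\cap\{g\ge g_1\}$. Then $u\ge\delta$ on $\mathcal K'$, since from a point with $u<\delta$ we could move slightly upwards in $\mathcal K$ and increase $g$. In particular, $u(q_1)=\delta$. We assert that
$$u+\delta e^{-\kappa(g-g_1)}\ge2\delta\quad\text{on }\mathcal K'.\tag{5.2}$$
At a minimum point where this fails, we have $u<2\delta$, $g>g_1\geq0$ and $z<h_j$. So the point is interior to $\mathcal K'$. By property 1, the strictly $\mathcal L$-superharmonic function $x+\delta e^{-\kappa(g-g_1)}$ then has a local minimum on $M$, which is impossible.

By property 2, $u<2\delta$ on the segment from $q_1$ to $q_1+e_3$. Since $\mathcal K$ does not reach height $h_j$, the whole segment lies in $\mathcal K'$. Then (5.2) gives $u(q_1+e_3)-u(q_1)\ge\delta(1-e^{-\kappa})$. This contradicts property 2 and proves the claim.

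**STEP 5:** *We determine the asymptotic behavior of $M$.* By Claim 4, no limit in Lemma 4.4(b) is a double plane. Hence there is $d_2$ such that $M\cap\{d\ge d_2-1\}$ consists of two graphs $u_-<0<u_+=u$ over $\{d\ge d_2-1\}$, with bounded derivatives of every order.

**Claim 5.** *We have $u_\pm\to\pm b$ uniformly as $d\to\infty$.*

*Proof of the claim.* Fix $\varepsilon>0$ and take $s$ from Claim 1. Let $p$ lie on the graph of $u_+$, with $d(p)\ge d_2+s+8m^2$. There is a path from $p$ to height $h_j$ along which $x\le x_p+\varepsilon$. By (5.1) it stays in $\{d\ge d_2\}$, and hence on the graph of $u_+$. For large $j$ it ends over $I_j$. So Claim 2 gives $x_p\ge b-\varepsilon$. Finally, $u_++u_-\to0$ by Step 1. This proves the claim.

Put $M_*=M\cap\{d\le d_2\}$. If $p_i\in M_*$, any limit of $M-\operatorname{pr}p_i$ is nonempty and lies in
$$\{z\ge-d_2-m|y|\}.\tag{5.3}$$
So it is not a pair of planes. By Lemma 4.2 it is connected and non-planar, and the convergence is smooth with multiplicity one. By the tangency principle it cannot touch $\{x=\pm b\}$. Therefore
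$$\sup_{M_*}|x|<b.\tag{5.4}$$

**STEP 6:** *We slide $M$ against itself.* Let $\Omega$ be the component of $\mathbb R^3\setminus M$ contained in the slab, as given by Lemma 4.1. Over $\{d\ge d_2\}$ it equals $\{u_-<x<u_+\}$.

**Claim 6.** *If $s>0$ and $M_*+se_3\subset\overline\Omega$, then $M+se_3\subset\overline\Omega$.*

*Proof of the claim.* Consider $v(q)=u_+(q)-u_+(q+se_3)$ on $\{d\ge d_2\}$. By assumption $v\le0$ on $\{d=d_2\}$. By Claim 5, $v\to0$ uniformly as $d\to\infty$.

Suppose $\sup v>0$. Along a maximizing sequence, $d-d_2$ is bounded and, as $v$ is Lipschitz, bounded away from zero. Translate these points to the origin and pass to limits of $F$ and $u_+$. We obtain a difference of two solutions of (2.1), on the region above a Lipschitz graph, that has a positive interior maximum and tends to zero far above that graph. This contradicts the strong maximum principle.

So $v\le0$. The same argument applies to $-u_-$, and the claim follows.

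By (5.4), Claim 5 and Claim 6, we have $M+se_3\subset\overline\Omega$ for all large $s$. Let $s_0\geq0$ be the smallest number such that this holds for all $s\ge s_0$.

Suppose $s_0>0$. The distance between $M_*+s_0e_3$ and $M$ must be zero, since otherwise Claim 6 would allow us to decrease $s_0$. Choose $p_i\in M_*$ with $\operatorname{dist}(p_i+s_0e_3,M)\to0$, and let $M_\infty$ be a limit of $M-\operatorname{pr}p_i$. The convergence is smooth with multiplicity one, so $M_\infty+s_0e_3$ touches $M_\infty$ from one side. By the tangency principle, $M_\infty+s_0e_3=M_\infty$. This contradicts (5.3).

Hence $s_0=0$, and the normal $\xi$ pointing into $\Omega$ satisfies $\xi_3\ge0$. Since $\mathcal L\xi_3+|A|^2\xi_3=0$ and $M$ is not a plane, the strong maximum principle gives $\xi_3>0$. An upward vertical line therefore enters $\Omega$ at each of its intersections with $M$, so there is at most one such intersection.

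Thus $M$ is a complete graph over a domain of the $(x,y)$-plane. By Theorem 2.4(b), it is a possibly tilted grim reaper cylinder or a $\Delta$-wing, since the bowl soliton lies in no slab. The theorem is proved. ∎

*Proof of the corollary.* It suffices to show that $\lambda(M)\le2$. Fix $p$ and $K>0$. For large $\tau$, the ball $B_\tau$ of radius $\sqrt{(K+4)\tau}$ about $p+\tau e_3$ lies over the sector. Lemma 2.1(a), with $r=\sqrt\tau/10$, gives $\int_{M\cap B_\tau}|\nabla x|^2=O(\sqrt\tau)$. Since $1-|\xi_1|\le|\nabla x|^2$ and there are at most two sheets,
$$\limsup_{\tau\to\infty}\int_{M\cap B_\tau}\rho_{p,\tau}\le2.$$
By the localized monotonicity formula [E, Chapter 4], which requires no global area bound,
$$\int_M\Big(1-\frac{|X-p-\tau e_3|^2-4\tau}{R^2}\Big)_+^3\rho_{p,\tau}$$
is nondecreasing in $\tau$ for each $R$. Compare its values at a fixed $\tau_0$ and at $\tau=R^2/K$, and let $R\to\infty$. Fatou's lemma gives $\Theta(p,\tau_0)\le2(1+4/K)^3$. Now let $K\to\infty$. ∎

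**Remark 5.1.** Suppose that, outside a non-vertical cylinder, $M$ is $C^1$-asymptotic to two half-planes whose boundaries lie in that cylinder. The planes containing them are $C^1$-limits of translates of parts of $M$, so they are vertical. Both are parallel to the axis of the cylinder, and hence to each other. Thus $M$ lies in a slab and the corollary applies.

Moreover, the curve $\{\xi_1=0\}$ stays within bounded distance of the axis. This excludes the $\Delta$-wings, for which it is a complete strictly convex curve. So $M$ is a plane or a grim reaper cylinder with rulings parallel to the axis, as stated in Remark 1.2(b).

## References

[A1] W. K. Allard, *On the first variation of a varifold*, Ann. of Math. 95 (1972).

[A2] W. K. Allard, *An integrality theorem and a regularity theorem for surfaces whose first variation with respect to a parametric elliptic integrand is controlled*, Proc. Sympos. Pure Math. 44 (1986).

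[AA] W. K. Allard and F. J. Almgren, *The structure of stationary one dimensional varifolds with positive density*, Invent. Math. 34 (1976).

[AL] U. Abresch and J. Langer, *The normalized curve shortening flow and homothetic solutions*, J. Differential Geom. 23 (1986).

[BH] H. Berestycki and F. Hamel, *Generalized transition waves and their properties*, Comm. Pure Appl. Math. 65 (2012).

[BK] R. Bamler and B. Kleiner, *On the multiplicity one conjecture for mean curvature flows of surfaces*, arXiv:2312.02106.

[Ch] F. Chini, *Simply connected translating solitons contained in slabs*, arXiv:1912.12426.

[CSSZ] K. Choi, D.-H. Seo, W.-B. Su and K.-W. Zhao, *Classification of ancient finite-entropy curve shortening flows*, arXiv:2603.09112.

[E] K. Ecker, *Regularity theory for mean curvature flow*, Birkhäuser, 2004.

[GM] E. S. Gama and F. Martín, *Translating solitons of the mean curvature flow asymptotic to hyperplanes in $\mathbb R^{n+1}$*, arXiv:1802.08468.

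[GMM1] E. S. Gama, F. Martín and N. M. Møller, *Finite entropy translating solitons in slabs*, arXiv:2209.01640.

[GMM2] E. S. Gama, F. Martín and N. M. Møller, *Uniqueness of tangent planes and (non-)removable singularities at infinity for collapsed translators*, arXiv:2509.11473.

[GMM3] E. S. Gama, F. Martín and N. M. Møller, *Collapsed translating solitons with planar wings*, arXiv:2610.31669.

[He] O. Hershkovits, *Translators asymptotic to cylinders*, J. Reine Angew. Math. 766 (2020).

[HIMW] D. Hoffman, T. Ilmanen, F. Martín and B. White, *Graphical translators for mean curvature flow*, Calc. Var. Partial Differential Equations 58 (2019).

[HMW] D. Hoffman, F. Martín and B. White, *Scherk-like translators for mean curvature flow*, J. Differential Geom. 122 (2022).

[Hu] G. Huisken, *Asymptotic behavior for singularities of the mean curvature flow*, J. Differential Geom. 31 (1990).

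[I] T. Ilmanen, *Singularities of mean curvature flow of surfaces*, preprint, 1995.

[IMR] D. Impera, N. M. Møller and M. Rimoldi, *Rigidity and non-existence results for collapsed translators*, arXiv:2304.11953.

[LT] S. Lynch and G. Tinaglia, *Translators asymptotic to planes*, arXiv:2509.17391.

[LY] P. Li and S.-T. Yau, *On the parabolic kernel of the Schrödinger operator*, Acta Math. 156 (1986).

[MPSS] F. Martín, J. Pérez-García, A. Savas-Halilaj and K. Smoczyk, *A characterization of the grim reaper cylinder*, arXiv:1508.01539.

[NT] A. Neves and G. Tian, *Translating solutions to Lagrangian mean curvature flow*, Trans. Amer. Math. Soc. 365 (2013).

[Wa] X.-J. Wang, *Convex solutions to the mean curvature flow*, Ann. of Math. 173 (2011).

[W1] B. White, *A local regularity theorem for mean curvature flow*, Ann. of Math. 161 (2005).

[W2] B. White, *Currents and flat chains associated to varifolds, with an application to mean curvature flow*, Duke Math. J. 148 (2009).
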